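\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\les}{\lesssim}

\title[A short proof of the weighted wave envelope estimate]{A short proof of the weighted wave envelope estimate for the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the weighted wave envelope estimate of Kim and Ko for the parabola, and hence of their weighted square function estimate. One telescoping inequality for complex numbers replaces the broad--narrow iteration. The rest of the proof uses only Plancherel's theorem and the inequalities of H\"older and Minkowski. The $R^\epsilon$ loss in the wave envelope estimate becomes $(\log R)^{\frac p2-1}$.
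\end{abstract}

\maketitle

\section{Introduction}

This note concerns weighted $L^p$ estimates for functions whose frequencies lie near the parabola $\cP=\{(t,t^2):|t|\le1\}$. Let $R\ge4$ be a power of $4$. For each dyadic $s\in[R^{-1/2},1]$, divide $[-1,1]$ into intervals of length $s$. Each interval labels the canonical $s\times s^2$ block $\tau$ above it. We write $|\tau|=s$ and denote the midpoint of the interval by $c_\tau$. The blocks of scale $R^{-1/2}$ are called $\theta$, and $\theta\subset\tau$ refers to inclusion of the intervals. Throughout, $f=\sum_\theta f_\theta$ with
\begin{equation}\label{eq:supp}
\operatorname{supp}\widehat{f_\theta}\subset\{\xi\in\R^2:\ |\xi_1-c_\theta|\les R^{-1/2},\ |\xi_2-\xi_1^2|\les R^{-1}\}.
\end{equation}
Every function with Fourier support in the $R^{-1}$-neighborhood of $\cP$ can be written in this way. Put
\[
f_\tau=\sum_{\theta\subset\tau}f_\theta,\qquad
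S_\tau f=\Big(\sum_{\theta\subset\tau}|f_\theta|^2\Big)^{1/2},\qquad
Sf=\Big(\sum_{\theta}|f_\theta|^2\Big)^{1/2}.
\]

The C\'ordoba--Fefferman estimate \cite{Co,Fe} says that $\|f\|_4\les\|Sf\|_4$. Kim and Ko \cite{KK} extended it to $L^p(H\,dx)$ for $2\le p\le4$ and any weight $H$, that is, any nonnegative locally integrable function. Their constant is defined through two tilings of the plane. Let $q$ be either $[0,1)^2$ or $[-\frac12,\frac12)^2$. For $|\tau|=s$, set
\[
L_\tau=\begin{pmatrix}s^{-1}&-2c_\tau s^{-2}\\0&s^{-2}\end{pmatrix},\qquad
\T_\tau=\{L_\tau(z+q):z\in\Z^2\},\qquad
\U_\tau=\{Rs^2\cdot T:T\in\T_\tau\}.
\]
Thus $|T|=s^{-3}$ and $|U|=R^2s$ for $T\in\T_\tau$ and $U\in\U_\tau$. Writing $H(E)=\int_EH$, define
\begin{equation}\label{eq:kappa}
\kappa_{p,H}(U)=\max_{T\in\T_\tau}\Big(\frac{H(T\cap U)}{|T|}\Big)^{\frac14}\Big(\frac{H(U)}{|U|}\Big)^{\frac1p-\frac14},
\qquad
\kappa_s=\sup_{|\tau|=s,\ U\in\U_\tau}\kappa_{p,H}(U).
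\end{equation}
In \cite{KK}, $U$ is treated as a union of tiles $T$, and the maximum is taken over $T\subset U$. For $q=[0,1)^2$ this is exactly \eqref{eq:kappa}. For the centered square, \eqref{eq:kappa} also counts the tiles that cross the boundary of $U$, as it must, since $H$ may be supported on them.

The first result is \cite[Theorem 1.1]{KK}, with $(\log R)^{1/2}$ in place of $C_\epsilon R^\epsilon$.

\begin{theorem}\label{thm:sq}
For $2\le p\le4$ and every weight $H$,
\[
\|f\|_{L^p(Hdx)}\les\Big(\sum_s\kappa_s^2\Big)^{1/2}\|Sf\|_{p}\les(\log R)^{1/2}\,\sup_s\kappa_s\,\|Sf\|_{p}.
\]
\end{theorem}

\begin{ex}[$\alpha$-dimensional weights]
Suppose that $H(B)\le\rho^\alpha$ for every ball $B$ of radius $\rho\ge1$. As in \cite[Example 1]{KK}, cover $T$ and $U$ by $O(s^{-1})$ balls of radius $s^{-1}$ and $Rs$, respectively. This gives
\[
\kappa_s\les s^{(2-\alpha)(\frac12-\frac1p)}R^{-(2-\alpha)(\frac1p-\frac14)}.
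\]
For $0\le\alpha<2$ and $2<p\le4$ the sum over $s$ is geometric. Hence $\|f\|_{L^p(Hdx)}\les_{\alpha,p}R^{-(2-\alpha)(\frac1p-\frac14)}\|Sf\|_p$, with no loss.
\end{ex}

Theorem \ref{thm:sq} follows from a weighted wave envelope estimate. Fix a Schwartz function $\psi$ with $|\psi|\ge1$ on $q$ and $\operatorname{supp}\widehat\psi\subset[-1,1]^2$. For $U=Rs^2L_\tau(z+q)\in\U_\tau$, let
\[
\psi_U(x)=\psi\big((Rs^2L_\tau)^{-1}x-z\big),\qquad w_U=|\psi_U|^2.
\]
The weight $w_U$ is comparable to $1$ on $U$ and decays rapidly away from $U$. The contribution of the envelope $U$ is
\[
E(U)=\kappa_{p,H}(U)^p\,|U|^{1-\frac p2}\,\|S_\tau f\|_{L^2(w_U)}^p.
\]

\begin{theorem}\label{thm:env}
For $2\le p\le4$ and every weight $H$,
\begin{equation}\label{eq:env}
\|f\|_{L^p(Hdx)}^2\les\sum_s\Big(\sum_{|\tau|=s}\sum_{U\in\U_\tau}E(U)\Big)^{2/p}.
\end{equation}
In particular,
\begin{equation}\label{eq:envlog}
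\|f\|_{L^p(Hdx)}^p\les(\log R)^{\frac p2-1}\sum_s\sum_{|\tau|=s}\sum_{U\in\U_\tau}E(U).
\end{equation}
\end{theorem}

With $C_\epsilon R^\epsilon$ in place of the logarithm, \eqref{eq:envlog} is \cite[Theorem 1.4]{KK}. We do not know whether a logarithm is needed when $p>2$. Wave envelope estimates originate in the work of Guth, Wang and Zhang \cite{GWZ}. As noted in \cite{KK}, the case $p=2$ of Theorem \ref{thm:sq} is essentially due to Carbery and Seeger \cite{CS}.

The proof in \cite{KK} follows Gan \cite{Gan}. It iterates the broad--narrow decomposition of \cite{BG,DGW} through the scales $K^{-j}$, where $K\sim\log R$, and treats the narrow term separately. Each broad term is handled by parabolic rescaling, a quoted local bilinear restriction theorem, a sum over translates, and local $L^2$ orthogonality.

Our proof is closer to the classical one. A Whitney decomposition writes $f^2$ as a sum, over scales $s$, of products $f_\tau f_{\tau'}$ with $\tau$ and $\tau'$ at distance about $s$. Without a weight, the products at one scale are summed by orthogonality \cite{TVV}. A weight destroys this orthogonality, but it turns out not to be needed. At each point it suffices to keep the largest product at each scale:
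\begin{equation}\label{eq:max}
|f(x)|^2\les\sum_s\max_{\tau\approx\tau',\ |\tau|=s}|f_\tau(x)f_{\tau'}(x)|.
\end{equation}
The relation $\approx$ is defined in Section \ref{sec:dec}. This inequality has no auxiliary parameter, no broad and narrow cases, and no loss. We then multiply each factor by its own cutoff $\psi_U$ and estimate the product on all of $\R^2$, by one application of Cauchy--Schwarz on the Fourier side. This one computation replaces the separate treatments of the narrow and broad terms.

The closest precedents for \eqref{eq:max} are the efficient broad--narrow decompositions of Guth, Maldague and Wang \cite{GMW} and of Kim, Wang and Yeung \cite[Section 2.1]{KWY}. Kim and Ko suggested that these might give a polylogarithmic loss \cite[Remark 4.2]{KK}. The device of keeping the largest piece together with its neighbors is already used there. In \cite{KWY} it feeds a dichotomy with a factor $1+1/\log R$ at each step, and the resulting bound for $|f|^p$ loses $(\log R)^p$. What we add is that the squares telescope. The bilinear computation is the classical one going back to Fefferman \cite{Fe}. The use of local constancy and H\"older's inequality to produce $\kappa_{p,H}$ is taken from \cite{KK}. No result from these papers is assumed below.

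\subsection*{Organization of the paper}
Section \ref{sec:sq} derives Theorem \ref{thm:sq} from Theorem \ref{thm:env}. Section \ref{sec:env} proves Theorem \ref{thm:env}, and ends with remarks on other coverings, measures and curves.

\subsubsection*{Notations}
We write $X\les Y$ or $X=O(Y)$ if $|X|\le CY$, where $C$ depends only on $\psi$ and the constants in \eqref{eq:supp}. Sums over $s$ run over the $O(\log R)$ dyadic numbers in $[R^{-1/2},1]$. The $f_\theta$ may be any tempered distributions satisfying \eqref{eq:supp}. They are then smooth functions whose derivatives grow at most polynomially, so each $\psi_Uf_\theta$ is a Schwartz function.

\section{Proof of Theorem \ref{thm:sq}}\label{sec:sq}

Let $|\tau|=s$ and $U\in\U_\tau$. Since $\int w_U\les|U|$, H\"older's inequality gives $E(U)\les\kappa_s^p\int(S_\tau f)^pw_U$. We have $\sum_{U\in\U_\tau}w_U\les1$, and $\sum_{|\tau|=s}(S_\tau f)^p\le(Sf)^p$ because $p\ge2$. Therefore
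\[
\sum_{|\tau|=s}\sum_{U\in\U_\tau}E(U)\les\kappa_s^p\,\|Sf\|_p^p.
\]
Inserting this in \eqref{eq:env} proves the theorem. \qed

\section{Weighted wave envelope estimates}\label{sec:env}

\subsection{Decomposition}\label{sec:dec}
For blocks of the same scale $s$, write $\tau\approx\tau'$ if
\[
2s\le|c_\tau-c_{\tau'}|\le5s,\qquad\text{or if }\ s=R^{-1/2}\text{ and }\tau=\tau'.
\]
This relation is symmetric, and each block has at most nine partners.

\begin{lemma}\label{lem:max}
Given complex numbers $a_\theta$, let $a_\tau=\sum_{\theta\subset\tau}a_\theta$. Let $\lambda_s$ be the maximum of $|a_\tau a_{\tau'}|$ over the pairs $\tau\approx\tau'$ of scale $s$, or $0$ if there is no such pair. Then
\[
\Big|\sum_\theta a_\theta\Big|^2\le49\sum_s\lambda_s.
\]
\end{lemma}

\begin{proof}
Let $M_s$ be the largest modulus of a sum of at most three consecutive $a_\tau$ of scale $s$. Such a sum of scale $2s$ is a sum of at most six consecutive terms of scale $s$. Let $a_\tau$ be a term of largest modulus among these. Write the sum as $u+v$, where $u$ consists of $a_\tau$ and its neighbors in the sum. Then $|u|\le M_s$, and $v$ consists of at most four terms $a_{\tau'}$, all with $\tau'\approx\tau$. Hence
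\[
|u+v|^2\le|u|^2+(2|u|+|v|)\,|v|\le M_s^2+10\,|a_\tau|\,|v|\le M_s^2+40\lambda_s.
\]
Thus $M_{2s}^2-M_s^2\le40\lambda_s$. Sum this over $s<1$, and use $|\sum_\theta a_\theta|\le M_1$ and $M_{R^{-1/2}}^2\le9\lambda_{R^{-1/2}}$.
\end{proof}

Taking $a_\theta=f_\theta(x)$ gives \eqref{eq:max}. The products in \eqref{eq:max} are bounded as follows.

\begin{prop}\label{prop:pair}
If $\tau\approx\tau'$ and $2\le p\le4$, then
\[
\int|f_\tau f_{\tau'}|^{p/2}H\les\sum_{U\in\U_\tau}E(U)+\sum_{U'\in\U_{\tau'}}E(U').
\]
\end{prop}

To deduce Theorem \ref{thm:env}, bound each maximum in \eqref{eq:max} by the $\ell^{p/2}$ norm and apply Minkowski's inequality in $L^{p/2}(Hdx)$:
\[
\|f\|_{L^p(Hdx)}^2\les\sum_s\Big(\sum_{\tau\approx\tau',\ |\tau|=s}\int|f_\tau f_{\tau'}|^{p/2}H\Big)^{2/p}.
\]
Proposition \ref{prop:pair} now gives \eqref{eq:env}, and H\"older's inequality in $s$ gives \eqref{eq:envlog}.

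\subsection{Proof of Proposition \ref{prop:pair}}
Let $|\tau|=s$. For $U\in\U_\tau$ put
\[
m(U)=\|S_\tau f\|_{L^2(w_U)}^2=\sum_{\theta\subset\tau}\|\psi_Uf_\theta\|_2^2,
\]
and define $m(U')$ for $U'\in\U_{\tau'}$ in the same way. We use the following estimate, in which the weight $H$ does not appear. It is proved in Section \ref{sec:bil}.

\begin{lemma}\label{lem:bil}
Let $\tau\approx\tau'$, $U\in\U_\tau$ and $U'\in\U_{\tau'}$. Then $F=\psi_Uf_\tau$ and $G=\psi_{U'}f_{\tau'}$ satisfy
\[
\sum_{T\in\T_\tau}|T|\,\sup_T|FG|^2\les|U|^{-1}m(U)\,m(U').
\]
\end{lemma}

The matrix $L_{\tau'}^{-1}L_\tau$ is a shear with off-diagonal entry $2(c_{\tau'}-c_\tau)/s=O(1)$. So each $U\in\U_\tau$ meets $O(1)$ tiles $U'\in\U_{\tau'}$, and conversely. It therefore suffices to bound the integral over each $U\cap U'$ by a constant times $E(U)+E(U')$.

By symmetry we may assume that $m(U')\le m(U)$. On $U\cap U'$ we have $|f_\tau f_{\tau'}|\le|FG|$. By H\"older's inequality and Lemma \ref{lem:bil},
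\begin{align*}
\int_{U\cap U'}|f_\tau f_{\tau'}|^{p/2}H
&\le H(U)^{1-\frac p4}\Big(\sum_{T\in\T_\tau}H(T\cap U)\sup_T|FG|^2\Big)^{\frac p4}\\
&\les H(U)^{1-\frac p4}\Big(\max_{T\in\T_\tau}\frac{H(T\cap U)}{|T|}\cdot\frac{m(U)^2}{|U|}\Big)^{\frac p4}=E(U).
\end{align*}
This proves the proposition. \qed

\subsection{The bilinear estimate}\label{sec:bil}

\begin{proof}[Proof of Lemma \ref{lem:bil}]
Write $c=c_\tau$. The function $\widehat{\psi_U}$ is supported where $|\zeta_1|\le(Rs)^{-1}\le R^{-1/2}$ and $|\zeta_2-2c\zeta_1|\le R^{-1}$. For such $\zeta$, and for $\xi\in\operatorname{supp}\widehat{f_\theta}$ with $\theta\subset\tau$, we have $|\xi_1-c|\les s$ and so
\[
(\xi_2+\zeta_2)-(\xi_1+\zeta_1)^2=(\xi_2-\xi_1^2)+(\zeta_2-2c\zeta_1)-2(\xi_1-c)\zeta_1-\zeta_1^2=O(R^{-1}).
\]
Hence, for a constant $A\ge1$, the Fourier transform of $\psi_Uf_\theta$ is supported in
\[
\theta^+=\{\xi:\ |\xi_1-c_\theta|\le AR^{-1/2},\ |\xi_2-\xi_1^2|\le AR^{-1}\}.
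\]
The same holds for $\psi_{U'}f_\theta$ when $\theta\subset\tau'$. Thus $\widehat F$ and $\widehat G$ are supported in $\Omega=\bigcup_{\theta\subset\tau}\theta^+$ and $\Omega'=\bigcup_{\theta\subset\tau'}\theta^+$. The sets $\theta^+$ have bounded overlap, so Plancherel's theorem gives $\|F\|_2^2\les m(U)$ and $\|G\|_2^2\les m(U')$.

Next we show that
\begin{equation}\label{eq:area}
|\Omega\cap(\xi-\Omega')|\les(R^2s)^{-1}=|U|^{-1}\qquad\text{for every }\xi\in\R^2.
\end{equation}
Let $\eta\in\Omega$ and $\eta'=\xi-\eta\in\Omega'$, and put $t=\eta_1-\eta_1'=2\eta_1-\xi_1$. Then
\[
t^2=2\eta_1^2+2(\eta_1')^2-\xi_1^2=2\xi_2-\xi_1^2+O(R^{-1}).
\]
If $s\ge4AR^{-1/2}$, then $|t|\ge s-2AR^{-1/2}\ge s/2$, so $|t|$ is confined to an interval of length $O((Rs)^{-1})$. Otherwise $|t|\les s\les(Rs)^{-1}$. In both cases $\eta_1$ lies in a set of measure $O((Rs)^{-1})$. Given $\eta_1$, the coordinate $\eta_2$ lies in an interval of length $2AR^{-1}$. This proves \eqref{eq:area}.

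By \eqref{eq:area} and Cauchy--Schwarz, $|\widehat F*\widehat G|^2\les|U|^{-1}\,|\widehat F|^2*|\widehat G|^2$ pointwise. Integrating, we get
\begin{equation}\label{eq:L2}
\|FG\|_2^2\les|U|^{-1}\|F\|_2^2\,\|G\|_2^2\les|U|^{-1}m(U)\,m(U').
\end{equation}

It remains to pass to suprema over tiles. The function $h=(FG)\circ L_\tau$ has Fourier support in $L_\tau^{\top}(\Omega+\Omega')$. This set lies in a ball of radius $O(1)$, because for $\xi\in\Omega\cup\Omega'$,
\[
L_\tau^{\top}\big(\xi-(c,c^2)\big)=\Big(\frac{\xi_1-c}{s},\ \frac{(\xi_1-c)^2+(\xi_2-\xi_1^2)}{s^2}\Big)=O(1).
\]
So $h=h*\varphi$, where $\varphi$ is a modulation of a fixed Schwartz function, and $|h|^2\les|h|^2*|\varphi|$ by Cauchy--Schwarz. Consequently
\[
\sum_{T\in\T_\tau}\sup_T|FG|^2=\sum_{z\in\Z^2}\sup_{z+q}|h|^2
\les\int|h(y)|^2\sum_{z\in\Z^2}\sup_{x\in z+q}|\varphi(x-y)|\,dy\les\|h\|_2^2.
\]
Since $\|h\|_2^2=|T|^{-1}\|FG\|_2^2$, the lemma follows from \eqref{eq:L2}.
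\end{proof}

The proof of Theorem \ref{thm:env} is complete.

\begin{remark}[Other coverings]
The dyadic labeling of the blocks is only a convenience. Take any finitely overlapping canonical coverings in which each $\theta$ lies in some block of every scale. Apply Lemma \ref{lem:max} after grouping the $f_\theta$ according to the dyadic interval that contains $c_\theta$. Then split each dyadic sum into $O(1)$ subsums, each belonging to a single block. The proof of Proposition \ref{prop:pair} applies to a product of two such subsums. Indeed, it uses only that the two blocks are $O(s)$ apart and, when $s>R^{-1/2}$, that the two sets of centers $c_\theta$ are at least $s$ apart.
\end{remark}

\begin{remark}[Measures and curves]
The extensions in \cite[Remark 1.2]{KK} are also covered. Nothing changes if $H\,dx$ is replaced by a nonnegative locally finite Borel measure. For the graph of a $C^2$ function $\gamma$ with $\gamma''\sim1$, replace $\xi_1^2$ by $\gamma(\xi_1)$ and $2c_\tau$ by $\gamma'(c_\tau)$. The two support computations become Taylor's formula. The bound \eqref{eq:area} holds because $\eta_1\mapsto\gamma(\eta_1)+\gamma(\xi_1-\eta_1)$ is convex, with derivative of size comparable to $|2\eta_1-\xi_1|$.
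\end{remark}

\end{document}
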